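\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbf K}
\newcommand{\bS}{\mathbf S}
\newcommand{\F}{\mathbf F}
\newcommand{\cA}{\mathcal A}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{When the Hilbert transform maps $L^1(M_\beta w)$ to $L^{1,\infty}(w)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be the Hilbert transform or any other non-degenerate Calder\'on--Zygmund operator. For every rearrangement invariant bump $\beta$ we determine, up to factors depending only on $T$, the best constant in
$$t\,w\{|Tf|>t\}\le A\int |f|\,M_\beta w\,dx$$
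and in the dual estimate. Among rearrangement invariant norms there is a smallest one for which these estimates hold. It is a Marcinkiewicz norm, strictly weaker than $L\log\log L$.
\end{abstract}

\maketitle

\section{Introduction and statement of main result}

By a theorem of C. Fefferman and E. Stein \cite{FS}, the Hardy--Littlewood maximal operator $M$ maps $L^1(Mw)$ to $L^{1,\infty}(w)$ for every weight, that is, for every locally integrable $w\ge0$. Reguera and Thiele \cite{RT}, building on \cite{Reg}, showed that the Hilbert transform $H$ does not. We study which larger maximal operators $M_\beta$ make a singular integral $T$ satisfy
\begin{equation}\label{primal}
t\,w\{x:|Tf(x)|>t\}\le A\int |f(x)|\,M_\beta w(x)\,dx ,
\end{equation}
or the dual estimate introduced in \cite{LOP},
\begin{equation}\label{dual}
t\,w\{x:|Tf(x)|>t\,M_\beta w(x)\}\le A'\int|f(x)|\,dx .
\end{equation}

Sufficient conditions for \eqref{primal} were found in \cite{P,HP,DLR} for Orlicz bumps and in \cite{Rahm} for entropy bumps. Recently Rivera-R\'ios \cite{RR} proved both estimates for the Orlicz bump $L\log\log L$. If a Young function satisfies $\Phi(t)/(t\log\log t)\to0$, then for $T=H$ estimate \eqref{primal} fails by Caldarelli, Lerner and Ombrosi \cite{CLO}, and \eqref{dual} fails by Os\c{e}kowski \cite{O}. Criado and Soria \cite{CS} extended the result of \cite{RT} to homogeneous $C^1$ kernels in $\R^d$. We improve both the positive and the negative results, to the point where they meet.

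Cubes are half open and parallel to the axes, $\ell(Q)$ is the side length of $Q$, and $\av w_Q=w(Q)/|Q|$. Distances are taken in the maximum norm. A Calder\'on--Zygmund operator is a bounded operator $T$ on $L^2(\R^d)$, given off the support of $f$ by a kernel with $|K(x,y)|\le C|x-y|^{-d}$ and
$$|K(x,y)-K(x,y')|+|K(y,x)-K(y',x)|\le\omega\Big(\frac{|y-y'|}{|x-y|}\Big)|x-y|^{-d}$$
for $2|y-y'|\le|x-y|$. Here $\omega$ is a modulus of continuity with $\int_0^1\omega(t)\,dt/t<\infty$. We call $T$ \emph{non-degenerate} if for some $c_0>0$ every cube $Q$ contains points $x,y$ with
\begin{equation}\label{nondeg}
|x-y|\ge c_0\ell(Q),\qquad |K(x,y)|\ge c_0/|Q| .
\end{equation}
This variant of a condition of Hyt\"onen \cite{Hy} passes to the transpose $T^t$. It holds for every nonzero kernel of the form $\Omega(x-y)/|x-y|^d$ with $\Omega$ homogeneous of degree zero.

Let $u,v\ge0$ be integrable on $[0,1)$, with decreasing rearrangements $u^*,v^*$. Write $u\prec v$ if $\int_0^su^*\le\int_0^sv^*$ for all $s$, with equality for $s=1$. For $0<\tau\le1$ let $D_\tau u(s)=u(s/\tau)1_{[0,\tau)}(s)$. A \emph{bump} is a functional $\beta$ on such functions, with values in $[0,\infty]$, such that $\beta(0)=0$, $0<\beta(1)<\infty$, and
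\begin{itemize}
\item[(B1)] $\beta(cu)=c\beta(u)$ for $c>0$,
\item[(B2)] $\beta(u)\le\beta(v)$ if $u\prec v$,
\item[(B3)] $\beta(D_\tau u)\le\beta(u)$.
\end{itemize}
Every rearrangement invariant Banach function norm is a bump \cite[Chapter 2]{BS}. But a bump need not be subadditive or pointwise monotone; see Section \ref{nonnorm} for examples. Let $w_Q^*$ be the decreasing rearrangement of $w|_Q$ with respect to normalized Lebesgue measure on $Q$, and put
$$\beta_Q(w)=\beta(w_Q^*),\qquad M_\beta w(x)=\sup_{Q\ni x}\beta_Q(w).$$

It turns out that only the values of $\beta$ on certain two-valued functions matter. For integers $j,L\ge0$ let
$$s_L=2^{-2^L},\qquad u_{j,L}=2^{-j}+(1-2^{-j})\,s_L^{-1}1_{[0,s_L)} .$$
Note that $1=u_{0,L}\prec u_{1,L}\prec u_{2,L}\prec\cdots$. Define
$$\Lambda(\beta)=\sup_{L\ge0}\ \sum_{j=0}^L\frac1{\beta(u_{j,L})}.$$
Let $A(T,\beta)$ and $A'(T,\beta)$ be the least constants, possibly infinite, for which \eqref{primal} and \eqref{dual} hold for all weights $w$, all integrable $f$ of compact support and all $t>0$.

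\begin{theorem}\label{main}
For each non-degenerate Calder\'on--Zygmund operator $T$ there are $c,C>0$ such that every bump $\beta$ satisfies
$$c\Lambda(\beta)\le A(T,\beta)\le C\Lambda(\beta),\qquad c\Lambda(\beta)\le A'(T,\beta)\le C\Lambda(\beta).$$
\end{theorem}

For norms the answer takes a simpler form. Consider the Marcinkiewicz norm
$$\|u\|_*=\sup_{0<s\le1}\ \log\log(e^e/s)\int_0^su^* ,$$
whose maximal operator is
$$M_*w(x)=\sup_{Q\ni x}\ \sup_{E\subset Q,\ |E|>0}\ \frac{w(E)}{|Q|}\,\log\log\frac{e^e|Q|}{|E|}.$$

\begin{corollary}\label{norms}
Let $T$ be non-degenerate and let $\beta$ be a rearrangement invariant Banach function norm. Then $A(T,\beta)$ and $A'(T,\beta)$ are comparable to $\sup_{u\ne0}\|u\|_*/\beta(u)$. In particular \eqref{primal} and \eqref{dual} hold for $M_*$, and if one of them holds for $M_\beta$, then $M_*\le CM_\beta$. For the Orlicz norm of a Young function $\Phi$, each of them holds if and only if
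$$\liminf_{t\to\infty}\frac{\Phi(t)}{t\log\log t}>0 .$$
\end{corollary}

The operator $M_*$ is essentially smaller than $M_{L\log\log L}$. On the line, let $w(x)=x^{-1}(\log\frac1x)^{-1}(\log\log\frac1x)^{-2}$ for small $x>0$ and $w=0$ elsewhere. Then $M_{L\log\log L}w$ is identically infinite, while $M_*w$ is finite away from the origin.

We obtain Theorem \ref{main} from two propositions. The first one, applied to $T$ and to $T^t$, gives the lower bounds.

\begin{proposition}\label{lower}
If $T$ is non-degenerate, there is $c>0$ such that for every bump $\beta$ and every $L\ge0$
$$\min\big(A(T,\beta),A'(T^t,\beta)\big)\ge c\sum_{j=0}^L\frac1{\beta(u_{j,L})}.$$
\end{proposition}

Call a collection $\bS$ of cubes from one dyadic grid \emph{sparse} if, for each $Q\in\bS$, the cubes of $\bS$ strictly contained in $Q$ cover at most half of $Q$. Put $\cA_\bS f=\sum_{Q\in\bS}\av f_Q1_Q$.

\begin{proposition}\label{select}
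Let $\Lambda(\beta)<\infty$, let $\bS$ be finite and sparse, let $w$ be a weight, and let $w(E)<\infty$. Then there is $G\subset E$ with $w(G)\ge w(E)/2$ and
$$\cA_\bS(w1_G)\le240\,\Lambda(\beta)\,M_\beta w\qquad\text{on }\R^d .$$
\end{proposition}

The short deductions of the upper bounds and of Corollary \ref{norms} are given in the last section.

The example behind Proposition \ref{lower} descends from the cascades in \cite{RT} and \cite{CS}. We adapt the density of the cascade to $\beta$, use test functions of mean zero in place of the recursive choice of signs, and use orthogonality in place of extrapolation. Proposition \ref{select} has the form of the selection lemma of \cite{RR}, which covers $L\log\log L$. From that proof we use the grouping of cubes by a running maximum, the charging of a cube to the mass that leaves $\bS$ soon below it, and the final step. Counting layers of cubes with comparable averages goes back to \cite{DLR}. The crossing argument in \cite{RR} rests on a supermartingale property of particular logarithmic averages. For general bumps we replace it by Lemma \ref{packing} and the parameter $m(P)$ below.

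\section{Proof of Proposition \ref{lower}}

In this section $c$ and $C$ are positive constants depending only on $T$. We write $A=A(T,\beta)$ and $A'=A'(T^t,\beta)$.

There are a power of two $b\ge4$ and a constant $c_1>0$ with the following property. Every dyadic cube $Q$ contains four dyadic cubes $X(Q)$, $Y(Q)$, $Z(Q)$, $Z'(Q)$ of side $\ell(Q)/b$, at distance at least $2\ell(Q)/b$ from each other and from the complement of $Q$, and there is a fourth root of unity $\zeta(Q)$ with
\begin{equation}\label{bias}
\Re\big(\zeta(Q)K(x,y)\big)\ge c_1/|Q|\qquad\text{for }x\in X(Q),\ y\in Y(Q).
\end{equation}
Indeed, apply \eqref{nondeg} to the cube concentric with $Q$ of side $\ell(Q)/4$, and let $X(Q)$ and $Y(Q)$ contain the two resulting points. The oscillation of $K$ on $X(Q)\times Y(Q)$ is at most $C\omega(C/b)/|Q|$, so \eqref{bias} holds for large $b$. Let $Z(Q)$ and $Z'(Q)$ contain the points at one quarter and three quarters of a main diagonal of $Q$. We put $\eta=b^{-d}\le1/4$.

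Taking $w=1$ and testing $T$ on $1_{Y(Q)}$ and $T^t$ on $1_{X(Q)}$, we see that
\begin{equation}\label{trivial}
\min(A,A')\ge c/\beta(1).
\end{equation}
A nonzero bounded $u\ge0$ satisfies $u\prec\|u\|_\infty D_\tau1$ with $\tau=\int u/\|u\|_\infty$. Hence
\begin{equation}\label{bounded}
\beta(1)\int u\le\beta(u)\le\beta(1)\|u\|_\infty .
\end{equation}

Let $\kappa$ be a large integer depending only on $b$ and $d$, to be specified below. By \eqref{trivial} we may assume $L\ge\kappa$. For $1\le j\le L/\kappa$ let $a_j$ be the largest integer power of two not exceeding $1/\beta(u_{\kappa j,L})$. This sequence is non-increasing, and $a_1\le1/\beta(1)$. Let $J$ be an index at which $2^ja_j$ is maximal, and put
$$\theta_j=\frac{a_j}{2a_1},\qquad\Theta=\sum_{j=1}^J\theta_j .$$
The choice of $J$ gives $\sum_{j>J}a_j\le a_J$ and
\begin{equation}\label{theta}
2^{-J}\le\theta_J\le\theta_j\le\min(1/2,\,2^{J-j}\theta_J)\qquad(1\le j\le J).
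\end{equation}
Grouping the indices in blocks of length $\kappa$, we obtain
$$\sum_{j=0}^L\frac1{\beta(u_{j,L})}\le\frac\kappa{\beta(1)}+8\kappa a_1\Theta .$$
In view of \eqref{trivial} it suffices to prove
\begin{equation}\label{goal}
\min(A,A')\ge c\,a_1\Theta ,
\end{equation}
and we may assume that $\Theta$ exceeds any given constant depending only on $T$.

Define
$$\delta=2\eta\theta_J,\qquad N=\delta\eta^{-J},\qquad\rho_n=\delta^{N-n},\qquad\ell_n=(2b)^{-nJ}.$$
By \eqref{theta} we have $\delta\le\eta$, and $N$ is a positive integer. For $0\le n\le N$ we construct a collection $\K_n$ of dyadic cubes of side $\ell_n$, starting from $\K_0=\{[0,1)^d\}$.

Let $n<N$ and $Q\in\K_n$. Suppressing the dependence on $Q$, we put
$$Y_J=Q,\qquad Y_{j-1}=Y(Y_j),\qquad X_j=X(Y_j)\qquad(j=J,\dots,1).$$
Thus $|Y_j|=\eta^{J-j}|Q|$ and $|X_j|=\eta|Y_j|$. Let $Y'\subset Z'(Q)$ be a dyadic cube of the same size as $Y_0$. Choose a fourth root of unity $\zeta_Q$ such that the set $I_Q=\{1\le j\le J:\zeta(Y_j)=\zeta_Q\}$ satisfies $\sum_{j\in I_Q}\theta_j\ge\Theta/4$.

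The \emph{children} of $Q$ are dyadic cubes of side $\ell_{n+1}$. For each $j\in I_Q$ we choose children filling exactly the fraction $\theta_j$ of $X_j$. By \eqref{theta} their total measure is at most
$$\eta\theta_J|Q|\sum_{j\le J}(2\eta)^{J-j}\le\delta|Q| .$$
We add further children inside $Z(Q)$ until the total measure equals $\delta|Q|$. These choices are possible because $\delta|Q|\le|Z(Q)|$, and because $\theta_j|X_j|$ and $\delta|Q|$ are integer multiples of $\ell_{n+1}^d$. Let $\K_{n+1}$ consist of all children of cubes in $\K_n$.

Let $E_n$ be the union of $\K_n$ and let $E=E_N$. For $Q\in\K_n$ we have
\begin{equation}\label{mass}
|E\cap Q|=\rho_n|Q|,\qquad\text{and if }n<N,\qquad\rho_{n+1}|Y_0|=|E\cap Q|/N .
\end{equation}
For $Q\in\K_n$ with $n<N$ put
$$f_Q=\zeta_Q(1_{Y_0}-1_{Y'}),\qquad w_Q=\rho_{n+1}\Big(1_{Y'}+\sum_{j=0}^J\eta^{2j}1_{Y_j}\Big).$$
With sums over all these cubes, we define
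$$f=\sum_Qf_Q,\qquad w=1_E+\sum_Qw_Q .$$
The cubes $Y_0$ and $Y'$ lie in $E_n\setminus E_{n+1}$. As $Q$ varies they are pairwise disjoint, and they have positive distance from $E$.

\begin{lemma}\label{mestimate}
For $Q\in\K_n$ with $n<N$ we have $M_\beta w\le C\rho_{n+1}/a_1$ on $Y_0\cup Y'$.
\end{lemma}

\begin{lemma}\label{testimate}
We have $|Tf|>c\Theta$ on at least half of $E$. For each $Q\in\K_n$ with $n<N$ we have $|T^t1_E|>c\Theta\rho_{n+1}$ on at least one of the cubes $Y_0$ and $Y'$.
\end{lemma}

The two lemmas imply \eqref{goal}. Indeed, by \eqref{mass} the sum of $\rho_{n+1}|Y_0|$ over all $n<N$ and $Q\in\K_n$ equals $|E|$. Hence
$$\int|f|\,M_\beta w\,dx\le C|E|/a_1,\qquad w\{|Tf|>c\Theta\}\ge|E|/2,$$
which gives $A\ge ca_1\Theta$. Since $w\ge\rho_{n+1}$ on $Y_0\cup Y'$, we also have
$$w\{|T^t1_E|>c\,a_1\Theta\,M_\beta w\}\ge|E|=\|1_E\|_1 ,$$
which gives $A'\ge ca_1\Theta$.

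\begin{proof}[Proof of Lemma \ref{mestimate}]
For $0\le m\le N$ write $w=v_m+v_m'$, where $v_m$ is the sum of the $w_P$ with $P\in\K_0\cup\dots\cup\K_{m-1}$. Then $v_m'$ vanishes outside $E_m$. For $P\in\K_i$ with $i<N$ we have $w_P\le3\rho_{i+1}$ and, by \eqref{mass}, $\int w_P\le3|E\cap P|/N$. Therefore
\begin{equation}\label{split}
v_m\le4\rho_m,\qquad v_m'(P)\le4\rho_m|P|\quad\text{for }P\in\K_m .
\end{equation}
In particular $w\le5$, and $w$ has average at most $8\rho_m$ on every dyadic cube of side $\ell_m$.

Put $C_1=33(3b)^d$. We fix $\kappa$ so large that $2^{-\kappa}\le\eta^4/C_1$ and
$$2^{\kappa j}\ge4+\kappa j+\eta^{-j}\big(j+\log_2(1/\eta)\big)\qquad\text{for all }j\ge1 .$$
Since $L\ge\kappa J$, $N\le\eta^{-J}$ and $\delta\ge2^{-J}\eta$, this ensures
\begin{equation}\label{height}
s_L\le2^{-4-\kappa J}\rho_0 .
\end{equation}

Let $R$ be a cube, let $R'\subset R$ have positive measure, and let $1\le i\le J$ and $\mu\ge\rho_0$. We claim that
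\begin{equation}\label{claim}
w(R)\le\mu|R'|\ \text{ and }\ w\ge\frac{\eta^{4i}\mu}{C_1}\text{ on }R'
\quad\Longrightarrow\quad\beta_R(w)\le\frac\mu{a_i}.
\end{equation}
To prove this, put $\epsilon=2^{-\kappa i}$, $\tau=|R'|/|R|$ and $\nu=w(R)/|R'|$. Then $w\ge\epsilon\mu$ on $R'$, and $\epsilon\mu\le\nu\le\mu$. On $R$ write $w=\epsilon\nu1_{R'}+h$. The function $h$ is non-negative with average $(1-\epsilon)\nu\tau$, and by \eqref{height} we have $h\le5\le(1-\epsilon)\nu/s_L$. Hence
$$h_R^*\prec(1-\epsilon)\nu s_L^{-1}1_{[0,\tau s_L)} .$$
As $\int_0^su^*$ is subadditive in $u$, we get $w_R^*\prec\nu D_\tau u_{\kappa i,L}$. Now (B1)--(B3) give \eqref{claim}.

Let $y\in Y_0\cup Y'$ and let $R$ be any cube containing $y$. There are three cases.

\emph{Case 1: $\ell(R)>\ell_n/b$.} Let $m\le n$ be minimal with $\ell(R)>\ell_m/b$. Suppose first that $m\ge1$. Covering $R$ by dyadic cubes of side $\ell_m$ gives $w(R)\le8(3b)^d\rho_m|R|$. Let $P\in\K_{m-1}$ contain $Q$. The point $y$ lies in one of the four distinguished subcubes of $P$, and $\ell(R)\le\ell(P)/b$. So $R\subset P$, and $w\ge\eta^{2J}\rho_m$ on $R':=R$.

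If $m=0$, put $R'=R\cap[0,1)^d$. The cube $R$ has a subcube of side $1/b$ containing $y$, and this subcube lies in $[0,1)^d$. Thus $|R'|\ge\eta$, while $w(R)\le4\rho_0$ and $w\ge\eta^{2J}\rho_0$ on $R'$.

Either way \eqref{claim} applies with $i=J$ and $\mu=C_1\rho_m$, and gives
$$\beta_R(w)\le C_1\rho_n/a_J=C_1\eta\,\rho_{n+1}/a_1 .$$

\emph{Case 2: $y\in Y'$ and $\ell(R)\le\ell_n/b$, or $y\in Y_0$ and $\ell(R)\le\ell(Y_0)$.} By the separation of the distinguished subcubes, $R$ lies in $Q$ and meets no child of $Q$. So $w=v_{n+1}\le4\rho_{n+1}$ on $R$, and \eqref{bounded} gives $\beta_R(w)\le4\rho_{n+1}/a_1$.

\emph{Case 3: $y\in Y_0$ and $\ell(Y_{j-1})<\ell(R)\le\ell(Y_j)$ with $1\le j<J$.} Then $R$ lies in $Q$ and meets neither $Z(Q)$ nor any $X_r$ with $r>j$. On $R$ we have $w=v_n+w_Q+v'_{n+1}$. Using \eqref{split}, $\rho_n\le\theta_j\rho_{n+1}$ and $|Y_0|\le\theta_1|Y_1|$, we obtain
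\begin{align*}
w(R)&\le4\rho_n|Y_j|+3\rho_{n+1}|Y_0|+4\rho_{n+1}\sum_{r=1}^j\theta_r|X_r|\\
&\le11\rho_{n+1}\sum_{r=1}^j\theta_r|Y_r| .
\end{align*}
Let $p\in\{1,\dots,j\}$ maximize $\theta_{\lceil p/2\rceil}|Y_p|$, and put $i=\lceil p/2\rceil$. With $r'=\min(2r,j)$ we have
$$\theta_r|Y_r|\le\eta^{r'-r}\,\theta_{\lceil r'/2\rceil}|Y_{r'}|\le\eta^{\min(r,j-r)}\,\theta_i|Y_p| .$$
Summing in $r$ gives $w(R)\le33\rho_{n+1}\theta_i|Y_p|$.

Put $R'=R\cap Y_p$. The cube $R$ has a subcube of side $\ell(Y_{p-1})$ containing $y$, and this subcube lies in $Y_p$. So $|R'|\ge\eta|Y_p|$. Moreover $w\ge\eta^{2p}\rho_{n+1}\ge\eta^{4i}\rho_{n+1}$ on $R'$. Thus \eqref{claim} applies with $\mu=C_1\theta_i\rho_{n+1}\ge\rho_n$, and gives $\beta_R(w)\le C_1\rho_{n+1}/(2a_1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{testimate}]
For $Q\in\K_n$ with $n<N$ put $g_Q=\sum_{j\in I_Q}\eta^j1_{X_j}$. Then $0\le g_Q\le1$. Since $|E\cap X_j|=\rho_{n+1}\theta_j|X_j|$ for $j\in I_Q$, we have
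\begin{equation}\label{gain}
\int_Eg_Q\,dx=\eta\,\rho_{n+1}|Y_0|\sum_{j\in I_Q}\theta_j .
\end{equation}

Let $y\in Y_0$, $y'\in Y'$ and $x\in E$. The cube of $\K_n$ containing $x$ is $Q+\ell_nz$ for some $z\in\mathbb Z^d$. We claim that
\begin{equation}\label{kernel}
|Y_0|\,\Re\Big(\zeta_Q\big(K(x,y)-K(x,y')\big)\Big)\ge c_1g_Q(x)-\eta^J\gamma(z),
\end{equation}
where $\gamma(z)=C$ for $|z|\le4$ and $\gamma(z)=C|z|^{-d}\omega(2/|z|)$ otherwise. Note that $\sum_z\gamma(z)\le C$ by the Dini condition.

If $z=0$, then $|K(x,y')|\le C/|Q|$ by the size estimate. In this case either $x\in Z(Q)$, and the same bound holds for $K(x,y)$, or $x\in X_j$ with $j\in I_Q$, and we apply \eqref{bias} to the cube $Y_j$. If $0<|z|\le4$, we use the size estimate and the distance of $y$ and $y'$ from the complement of $Q$. If $|z|>4$, we use the smoothness of $K$. This proves \eqref{kernel}.

Integrate \eqref{kernel} over $x\in E$. With \eqref{mass} and \eqref{gain} we obtain
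$$|T^t1_E(y)-T^t1_E(y')|\ge c_1\eta\Theta\rho_{n+1}/4-C\rho_n$$
for all $y\in Y_0$ and $y'\in Y'$. As $\Theta$ is large, the second assertion of the lemma follows.

Next average \eqref{kernel} over $y$ and $y'$, and sum over all $n$ and $Q$. Since $N\eta^J=\delta\le1$, we obtain
\begin{equation}\label{sumg}
\Re Tf\ge c_1\sum_Qg_Q-C\qquad\text{on }E .
\end{equation}
Let $e_Q$ be the average of $g_Q$ over $E\cap Q$. By \eqref{mass} and \eqref{gain} we have $\eta\Theta/(4N)\le e_Q\le\eta\Theta/N$. In particular $\sum_Qe_Q1_Q\ge\eta\Theta/4$ on $E$.

The function $g_Q-e_Q1_Q$ has mean zero on $E\cap Q$ and is constant on each child of $Q$. These functions are therefore orthogonal in $L^2(E)$, and
$$\int_E\Big|\sum_Q(g_Q-e_Q1_Q)\Big|^2dx\le\sum_Q\int_Eg_Q\,dx\le\eta\Theta|E| .$$
By Chebyshev's inequality, $\sum_Qg_Q\ge\eta\Theta/8$ on $E$ outside a set of measure at most $64|E|/(\eta\Theta)$. For large $\Theta$ the first assertion now follows from \eqref{sumg}.
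\end{proof}

\section{Proof of Proposition \ref{select}}

Multiplying $\beta$ by a constant, we assume $\Lambda(\beta)=1$. Then $\beta(1)\ge1$, so $\beta_Q(w)\ge\av w_Q$ for every cube. Put $g=w1_E$. We remove from $\bS$ all cubes with $g(Q)=0$ or $\beta_Q(w)=\infty$. The former contribute nothing to $\cA_\bS(w1_G)$, and the latter contribute only where $M_\beta w=\infty$.

From now on all cubes belong to $\bS$, and inclusions need not be strict. For $Q\subset R$ let $\Delta(Q,R)$ be the number of cubes $Q'$ with $Q\subset Q'\subsetneq R$. The cubes $Q$ with $\Delta(Q,R)=n$ are disjoint, and by sparseness their total measure is at most $2^{-n}|R|$.

Let $\lambda(Q)$ be the least integer power of two with $\lambda(Q)\ge\beta_R(w)$ for all $R\supset Q$. It can only increase when we pass to a subcube, and $\lambda(Q)\le2M_\beta w$ on $Q$. The \emph{level} of $Q$ is the integer $k\ge0$ with
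\begin{equation}\label{level}
2^{-k-1}\lambda(Q)<\av g_Q\le2^{-k}\lambda(Q).
\end{equation}
A cube of level $k$ satisfies
\begin{equation}\label{compare}
\av g_Q\le\av w_Q\le\beta_Q(w)<2^{k+1}\av g_Q .
\end{equation}

For $m\ge0$ put $L_m=2^{m+2}$ and $N_m=2^{L_m}$. Let $j(k,m)$ be the number of indices $0\le j\le L_m$ with $\beta(u_{j,L_m})<2^{k+1}$. Interchanging the order of summation gives
\begin{equation}\label{dini}
\sum_{k\ge0}2^{-k}j(k,m)\le\sum_{j=0}^{L_m}\frac4{\beta(u_{j,L_m})}\le4 .
\end{equation}
In particular $j(k,m)\le2^{k+2}$. For $k\le m$ this is at most $L_m$. Since $\beta(u_{j,L_m})$ is non-decreasing in $j$, it follows that
\begin{equation}\label{jkm}
\beta(u_{j(k,m),L_m})\ge2^{k+1}\qquad(k\le m).
\end{equation}

\begin{lemma}\label{packing}
Let $k\le m$ and let $\F$ be a collection of cubes of level $k$. Then
$$\sum_{Q\in\F}g(Q)\le N_m\,2^{j(k,m)+k+2}\,w(E).$$
The factor $N_m$ can be omitted if $\Delta(Q,R)\ge N_m$ for all $Q\subsetneq R$ in $\F$.
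\end{lemma}

\begin{proof}
Write $j=j(k,m)$ and $s=s_{L_m}=2^{-N_m}$. For $Q\in\F$ let $U(Q)$ be what remains of $Q$ after removing all $Q'$ with $\Delta(Q',Q)=N_m$. The removed set has measure at most $s|Q|$. We claim that
\begin{equation}\label{exit}
w(U(Q))\ge2^{-j-1}w(Q).
\end{equation}
Otherwise the function $u=w_Q^*/\av w_Q$ satisfies
$$\int_0^su\ge1-2^{-j-1}\ge1-2^{-j}(1-s)=\int_0^su_{j,L_m} .$$
The primitive of $u$ is concave, that of $u_{j,L_m}$ is affine on $[0,s]$ and on $[s,1]$, and the two agree at $0$ and $1$. Hence $u_{j,L_m}\prec u$. By \eqref{jkm} we get $\beta_Q(w)\ge2^{k+1}\av w_Q$, which contradicts \eqref{compare}.

A point lies in $U(Q)$ exactly when $Q$ is among the $N_m$ smallest cubes containing it. So the sets $U(Q)$ overlap at most $N_m$ times, and under the additional hypothesis they are disjoint. Applying \eqref{compare} to the maximal cubes of $\F$, we see that the union of $\F$ has $w$-measure at most $2^{k+1}w(E)$. The lemma follows by summing \eqref{exit}.
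\end{proof}

Call $P$ a \emph{top} if $\lambda(R)<\lambda(P)$ for all $R\supsetneq P$. Let $\bS(P,k)$ consist of the cubes $Q\subset P$ of level $k$ with $\lambda(Q)=\lambda(P)$. These collections partition $\bS$. Let $\bS^*(P,k)$ be the set of maximal cubes in $\bS(P,k)$.

For a top $P$ let $m(P)$ be the least $m\ge0$ such that some cube $R\supset P$ of level at most $m$ satisfies $\Delta(P,R)<N_m$. Such an $m$ exists, since we may take $R=P$. For fixed $R$, the sum of $g(P)$ over all $P$ with $\Delta(P,R)<N_m$ is at most $N_mg(R)$. So Lemma \ref{packing} gives
\begin{equation}\label{tops}
\sum_{P:\,m(P)=m}g(P)\le N_m^2\sum_{k\le m}2^{j(k,m)+k+2}\,w(E)\le N_m^4\,w(E),
\end{equation}
where we used $2^{j(k,m)}\le N_m$ and $2^{m+3}\le N_m$.

For a top $P$ with $m(P)=m$ define
$$n(P,k)=\begin{cases}3k+9+4L_m&\text{if }k\ge m,\\ 3k+9+j(k,m-1)&\text{if }k<m.\end{cases}$$
By \eqref{dini},
\begin{equation}\label{budget}
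\sum_{k\ge0}2^{-k}n(P,k)\le24+32+4=60 .
\end{equation}
Let $\Omega(P,k)$ be the set of points that lie in more than $n(P,k)$ cubes of $\bS(P,k)$, and let
$$G=E\setminus\bigcup_{P,k}\Omega(P,k).$$

We first check the pointwise bound at a point $y$. Let $Q_0$ be the smallest cube that contains $y$ and meets $G$. If there is none, then $\cA_\bS(w1_G)(y)=0$. Since $Q_0$ meets $G$, at most $n(P,k)$ cubes of $\bS(P,k)$ contain $Q_0$. The tops containing $Q_0$ have distinct values of $\lambda$, none exceeding $\lambda(Q_0)$. Hence \eqref{level} and \eqref{budget} give
$$\cA_\bS(w1_G)(y)\le\sum_{Q\supset Q_0}\av g_Q\le60\sum_{\text{tops }P\supset Q_0}\lambda(P)\le120\lambda(Q_0)\le240M_\beta w(y).$$

It remains to show that $w(G)\ge w(E)/2$. The set $\Omega(P,k)$ is a disjoint union of cubes of $\bS(P,k)$. By sparseness it covers at most the fraction $2^{-n(P,k)}$ of each $W\in\bS^*(P,k)$. With \eqref{level} we obtain
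\begin{equation}\label{count}
g(\Omega(P,k))\le2^{1-n(P,k)}\sum_{W\in\bS^*(P,k)}g(W).
\end{equation}
For $k\ge m(P)$ we bound the last sum by $g(P)$. Since $2^{4L_m}=N_m^4$, estimate \eqref{tops} yields
$$\sum_{k}\ \sum_{P:\,m(P)\le k}g(\Omega(P,k))\le\sum_{k\ge0}(k+1)2^{-3k-8}\,w(E)\le w(E)/4 .$$

For the remaining pairs, fix $k$ and an integer $0\le j\le2^{k+2}$. Consider the tops $P$ with $m(P)>k$ and $j(k,m(P)-1)=j$, if there are any. Let $\F$ be the union of their collections $\bS^*(P,k)$, and let $m_0$ be the least of their values $m(P)-1$. Then $k\le m_0$ and $j(k,m_0)=j$.

Suppose that $W\subsetneq R$ belong to $\F$, with $W\in\bS^*(P,k)$. If $R\subset P$, then $R\in\bS(P,k)$, contradicting the maximality of $W$. Hence $R\supset P$. Since $R$ has level $k\le m_0<m(P)$, the minimality of $m(P)$ forces
$$\Delta(W,R)\ge\Delta(P,R)\ge N_{m_0}.$$
The second part of Lemma \ref{packing} now gives $\sum_{W\in\F}g(W)\le2^{j+k+2}w(E)$. We insert this into \eqref{count} and sum over $j$ and $k$:
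$$\sum_{k}\ \sum_{P:\,m(P)>k}g(\Omega(P,k))\le\sum_{k\ge0}(2^{k+2}+1)\,2^{-2k-6}\,w(E)\le w(E)/4 .$$
Thus $w(G)\ge w(E)/2$, and Proposition \ref{select} is proved.

\section{Remarks}

\subsection{The upper bounds in Theorem \ref{main}}
We use sparse domination, see \cite{La} and \cite[Theorem 3.1 and Remark 4.3]{Le}. It states that for every integrable $f$ of compact support there are $3^d$ collections $\bS_i$, each from one dyadic grid, such that
$$|Tf|\le C_T\sum_i\cA_{\bS_i}|f|\quad\text{a.e.},\qquad\sum_{Q\in\bS_i,\,Q\subset R}|Q|\le C_d|R|\quad(R\in\bS_i).$$
By monotone convergence we may pass to finite subcollections. The cubes $r$ generations below $R$ cover at most $C_d|R|/r$. Sorting the cubes by generation modulo an integer $r\ge2C_d$ therefore produces sparse collections in our sense. So it suffices to prove \eqref{primal} and \eqref{dual} for $\cA_\bS$, with $\bS$ finite and sparse and $f\ge0$. Put $B=240\Lambda(\beta)$, which we may assume finite.

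For \eqref{primal}, apply Proposition \ref{select} to $E=\{\cA_\bS f>t\}$. As in \cite{RR},
$$t\,w(E)\le2\int_G(\cA_\bS f)\,w\,dx=2\int f\,\cA_\bS(w1_G)\,dx\le2B\int f\,M_\beta w\,dx .$$

For \eqref{dual} one can use the transference principle of \cite{RR0}, or argue as follows. Apply Proposition \ref{select} to $E=\{\cA_\bS f>tM_\beta w\}$. On $G$ we have $B\cA_\bS f>t\cA_\bS(w1_G)$. So each point of $G$ lies in a cube $Q\in\bS$ with $B\int_Qf>t\,w(G\cap Q)$. Summing over the maximal such cubes gives $t\,w(E)\le2B\int f$.

This completes the proof of Theorem \ref{main}. The upper bounds used neither (B3) nor the non-degeneracy of $T$.

\subsection{Norms}
We prove Corollary \ref{norms}. Put $h(s)=\beta(s^{-1}1_{[0,s)})$, which is non-increasing by (B2). For $j\ge1$ we have $u_{j,L}\prec s_L^{-1}1_{[0,s_L)}\le2u_{j,L}$. So $\beta(u_{j,L})$ lies between $h(s_L)/2$ and $h(s_L)$. Since $\log\log(e^e/s)$ is comparable to $L+1$ on $[s_{L+1},s_L]$, we obtain with absolute constants
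\begin{equation}\label{fund}
\Lambda(\beta)\approx\frac1{h(1)}+\sup_{L\ge1}\frac L{h(s_L)}\approx\sup_{0<s\le1}\frac{\log\log(e^e/s)}{h(s)} .
\end{equation}
Averaging $u^*1_{[0,s)}$ over $[0,s)$ shows that $h(s)\int_0^su^*\le\beta(u)$. Hence $\|u\|_*/\beta(u)$ is at most the right side of \eqref{fund}. The functions $u=1_{[0,s)}$ show that the supremum over $u$ equals it.

For an Orlicz norm, $h(s)=\Phi(t)/t$ when $\Phi(t)=1/s$. So $\Lambda(\beta)$ is finite exactly when $\Phi(t)\ge ct\log\log\Phi(t)$ for some $c>0$ and all large $t$. This is equivalent to the condition in the corollary. Indeed, $\Phi$ grows at least linearly, so $\log\log\Phi(t)$ is comparable to $\log\log t$ unless $\Phi(t)>t^2$, and for such $t$ both inequalities hold.

\subsection{Bumps which are not norms}\label{nonnorm}
Outside the class of norms one can go below $M_*$. Let $\sigma(u)$ be the least measure of a set carrying half of the integral of $u$, and put
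$$\beta(u)=\log\log\big(e^e/\sigma(u)\big)\int u .$$
Properties (B1) and (B2) are clear. Property (B3) holds because $\sigma(D_\tau u)=\tau\sigma(u)$ and $s\log\log(e^e/s)$ is increasing on $(0,1]$. Since $\sigma(u_{j,L})\le s_L$ for $j\ge1$, we have $\Lambda(\beta)<\infty$. This bump is at most $2\|u\|_*$, and it is finite for every integrable $u$.

Now let $\psi\ge1$ be non-decreasing on $[0,\infty)$, with $2^{-t}\psi(t)$ non-increasing. An entropy bump in the spirit of \cite{TV,Rahm} is
$$\beta(u)=\psi(\varrho(u))\int u,\qquad\varrho(u)=\frac{\int_0^1u^*(s)\log(1/s)\,ds}{\int u}.$$
The functional $\varrho$ increases with $\prec$, and $\varrho(D_\tau u)=\varrho(u)+\log(1/\tau)$, so this is a bump. For $j\ge1$ we have $\varrho(u_{j,L})\approx2^L$. Hence \eqref{primal} and \eqref{dual} hold if and only if $\psi(t)\ge c\log t$ for some $c>0$ and all large $t$.

The sum over $j$ in the definition of $\Lambda$ comes into play for
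$$\beta(u)=\psi(\log_2r(u))\int u,\qquad r(u)=\frac{\int u}{\int\min(u,\int u)}.$$
This is a bump because $r$ increases with $\prec$ and $r(D_\tau u)\le r(u)/\tau$. For $j\le L$ we have $2^{j-1}\le r(u_{j,L})\le2^j$. So here \eqref{primal} and \eqref{dual} hold if and only if $\sum_j1/\psi(j)<\infty$.

\subsection{Characteristic functions}
For every non-degenerate $T$, the estimate disproved in \cite{RT} already fails when both the weight and the function are characteristic functions. Run the construction of Section 2 with $\beta(u)=\int u$ and $L=\kappa J$ large. Then $a_j=1$ and $\Theta=J/2$, and $|E|\ge s_L$ by \eqref{height}. We have $M1_E\le Mw$, and $f$ takes at most four nonzero values, all of modulus one. So one of the corresponding level sets $F$ of $f$ satisfies, for some $t>0$,
$$t\,|\{x\in E:|T1_F(x)|>t\}|\ge c\log\log(e^e/|E|)\int_FM1_E\,dx>0 .$$
Here $E$ and $F$ lie in the unit cube, and $|E|\to0$ as $J\to\infty$. For subsets of the unit cube this rate is optimal by Corollary \ref{norms}, because $M_*1_E\le\log\log(e^e/|E|)\,M1_E$ on that cube.

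\subsection{General pairs of weights}
Theorem \ref{main} concerns majorants built from the distribution of $w$ on each cube. It does not characterize the individual pairs $(v,w)$ for which $H$ maps $L^1(v)$ to $L^{1,\infty}(w)$, and we leave that question open.

\end{document}
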